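\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\DD}{\mathscr D}
\newcommand{\bD}{\mathbb D}
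\newcommand{\sC}{\mathscr C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\bGh}{\widehat{\mathbf\Gamma}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\sV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\uw}{\underline w_0}

\begin{document}

\title[Negative extensions and $R$-matrix invariants]{Negative extensions and $R$-matrix invariants for arbitrary quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canesin--Cao--Janssens expressed the $\Lambda$-invariant of two reachable simple modules over a quantum affine algebra through extension groups in a Higgs category, in untwisted simply-laced type and for adapted PBW-pairs. We prove their formula for every quantum affine algebra, every complete duality datum and every positive braid word, and we require only one of the two modules to be reachable. The formula is an equality of alternating sums, and we show that it holds term by term: $\dd(V,\DD^{-n}W)=\dim\Ext^{1-n}(M,N)$ for all $n\geq0$. We also prove their conjecture that the relative Ginzburg algebras involved are proper, for arbitrary words in arbitrary symmetric Kac--Moody type.
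\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and outline}

Many cluster algebras have both an additive categorification, where cluster monomials come from rigid objects, and a monoidal one in the sense of Hernandez--Leclerc \cite{HL}, where they come from simple objects. It is natural to ask which numerical invariants of one category can be computed in the other.

On the monoidal side, let $U_q'(\g)$ be a quantum affine algebra. Kashiwara--Kim--Oh--Park \cite{KKOP1} extracted from the $R$-matrix of two finite-dimensional simple modules an integer $\Lambda(V,W)$, with symmetrization $\dd(V,W)=\frac12(\Lambda(V,W)+\Lambda(W,V))$. They also attach to $\g$ a simply-laced Dynkin diagram $\Delta$. A complete duality datum $\bD$ and a word $\bi$ in the vertices of $\Delta$ determine a category $\sC(\bD,\bi)$ of modules, which is a monoidal categorification of a cluster algebra \cite{KKOP3}. The categories $\sC_\g^{[a,b],\bD,\uw}$ of \cite{KKOP2}, with $[a,b]$ finite, are the special case where $\bi$ is a segment of the infinite word generated by a reduced expression $\uw$ of the longest element.

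On the additive side, $\bi$ determines an ice quiver with potential, with relative Ginzburg dg algebra $\bG(\bi)$ and completion $\bGh(\bi)$. Suppose that $\bGh(\bi)$ is proper, and let $\cH=\cH(\bi)$ be its Higgs category \cite{Wu,FKW}. Canesin--Cao--Janssens \cite{CCJ} introduced the finite sum
\begin{equation}\label{eq:bracket}
[M,N]_\cH=\sum_{p\geq0}(-1)^p\bigl(\dim\Ext^{-p}_\cH(M,N)-\dim\Ext^{-p}_\cH(N,M)\bigr).
\end{equation}
Their main result \cite[Theorem 9.2]{CCJ} is the formula
\begin{equation}\label{eq:Lambda}
\Lambda(V,W)=\dim\Ext^1_\cH(M,N)+[M,N]_\cH
\end{equation}
for reachable $V,W\in\sC_\g^{[a,b],\bD,\uw}$ with corresponding rigid objects $M,N$. They assume that $\g$ is untwisted of simply-laced type and that $(\bD,\uw)$ is adapted to an orientation of $\Delta$. They conjecture that properness holds for all $\uw$ and $[a,b]$ \cite[Conjecture 8.1]{CCJ}, and they expect both assumptions to be unnecessary. We confirm these predictions, in the larger setting of arbitrary words and in a stronger form.

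The invariant $\dd$ by itself is better understood. Cao \cite{Cao} showed that $2\dd$ is his $F$-invariant, which on cluster monomials is given by the $E$-invariant of quivers with potential. Cao--Fujita--Murakami \cite{CFM} refined this comparison to pole orders of normalized $R$-matrices, and Bi \cite{Bi2} computed $\dd$ on determinantial modules by means of generalized minors. Formula \eqref{eq:Lambda} involves in addition the negative extensions, which depend on the frozen part of the quiver.

\subsection{Properness for arbitrary words}

The ice quiver with potential of a word makes sense for any finite graph without loops, possibly with multiple edges (see Section \ref{sec:word}).

\begin{maintheorem}[Proposition \ref{prop:corner} and Theorem \ref{thm:proper}]\label{thm:A}
Let $\bi$ and $\bj$ be words in the vertices of a finite graph without loops.
\begin{enumerate}[(1)]
\item The dg algebras $\bG(\bi)$ and $\bGh(\bi)$ are proper and quasi-isomorphic, and the ice quiver with potential of $\bi$ is rigid.
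\item There is a quasi-isomorphism of dg algebras $\bG(\bi)\to e\bG(\bj\bi)e$, where $e$ is the sum of the idempotents at the positions of $\bi$.
\end{enumerate}
\end{maintheorem}

Part (1) contains \cite[Conjecture 8.1]{CCJ}, of which the adapted case and some further cases were proved in \cite[Corollary 8.8 and Proposition 8.19]{CCJ}. For adapted words, the comparison of cohomology spaces implied by (2) is \cite[Theorem 8.7]{CCJ}. The quivers with potential of reduced words go back to \cite{BIRSc,BIRSm}. Relative Calabi--Yau categories attached to positive braids have also been constructed from weaves by Casals--Christ \cite{CC}; we do not use that construction. Our proof adds one letter at a time and cancels the new generators in pairs.

\subsection{Additive categorification of the monoidal invariants}

Let $\sV_1,\dots,\sV_r$ be the initial cluster of $\sC(\bD,\bi)$, and let $P_1,\dots,P_r$ be the corresponding objects of $\cH(\bi)$. For every simple $W\in\sC(\bD,\bi)$ there are $a,b\in\N^r$ such that the head of $\bigl(\bigotimes_s\sV_s^{\otimes a_s}\bigr)\otimes W$ is $\bigotimes_s\sV_s^{\otimes b_s}$. We call the cone of a Zariski-general morphism $\bigoplus_sP_s^{a_s}\to\bigoplus_sP_s^{b_s}$ a \emph{general object} of $W$. It lies in $\cH(\bi)$. When $W$ is reachable, it is the rigid object with the same cluster monomial. We write $\DD^{-1}$ for the left dual.

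\begin{maintheorem}[Theorem \ref{thm:main}]\label{thm:B}
Let $U_q'(\g)$ be any quantum affine algebra, twisted or untwisted, $\bD$ any complete duality datum and $\bi$ any word. Let $V,W\in\sC(\bD,\bi)$ be simple modules, at least one of them reachable, with general objects $M,N\in\cH=\cH(\bi)$. Then
\begin{equation}\label{eq:termwise}
\dd(V,\DD^{-n}W)=\dim\Ext^{1-n}_\cH(M,N)\qquad\text{for all }n\geq0,
\end{equation}
and formula \eqref{eq:Lambda} holds.
\end{maintheorem}

For $n\geq1$, identity \eqref{eq:termwise} was obtained in \cite[Proposition 9.3]{CCJ} for two members of the initial cluster, under the two assumptions above. The idea of lengthening the word until $\DD^{-n}W$ enters the category is taken from that proof. There the dual is computed by maximal green sequences on Kirillov--Reshetikhin modules. We use the following statement instead, which applies to all simple modules.

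\begin{maintheorem}[Theorem \ref{thm:dual}]\label{thm:C}
There is a complete duality datum $\bD'$ such that $\sC(\bD',\uw\bi)$ contains $W$ and $\DD^{-1}W$ for every simple $W\in\sC(\bD,\bi)$. If $N\in\cH(\uw\bi)$ is a general object of $W$, then $\Sigma^{-1}N$ is a general object of $\DD^{-1}W$.
\end{maintheorem}

That duality behaves like a shift on $g$-vectors was observed by Kashiwara--Kim \cite{KK}, see also \cite{Qin}, and we use their description of $g$-vectors by heads of tensor products. We do not prove \eqref{eq:termwise} for two non-reachable modules. For such pairs, our arguments reduce it to the case $n=0$ (Remark \ref{rem:open}).

\subsection{Organization}

Section \ref{sec:higgs} recalls Higgs categories and the quiver of a word. Section \ref{sec:cones} studies cones of general morphisms. Section \ref{sec:monoidal} recalls the monoidal results that we need and attaches general objects to simple modules. Theorem \ref{thm:A} is proved in Section \ref{sec:proper}, by an argument independent of Sections \ref{sec:cones} and \ref{sec:monoidal}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:main}.

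\section{Review on Higgs categories}\label{sec:higgs}

On the additive side we work over $\C$. Paths are composed from right to left. The unit vectors of $\Z^r$ are denoted $\eps_s$, and $[g]_+$ is the componentwise positive part of $g\in\Z^r$.

\subsection{Relative Ginzburg algebras}\label{sec:ginzburg}

Let $(Q,F,\cW)$ be an ice quiver with potential, with vertices $1,\dots,r$ and with $\cW$ a finite sum of cycles. The graded quiver $\widetilde Q$ consists of $Q$ in degree $0$, a reversed arrow $\delta^*$ of degree $-1$ for each unfrozen arrow $\delta$, and a loop $z_v$ of degree $-2$ at each unfrozen vertex $v$. The dg algebra $\bG$ is $\C\widetilde Q$ with
\[
d\delta=0,\qquad d\delta^*=\partial_\delta\cW,\qquad dz_v=e_v\sum_{\delta\text{ unfrozen}}(\delta\delta^*-\delta^*\delta)\,e_v .
\]
Its completion in each degree is $\bGh$. A dg algebra is \emph{proper} if its total cohomology has finite dimension. We put $P_s=e_s\bGh$, so that $\mathbf R\!\Hom(P_s,P_{s'})=e_{s'}\bGh e_s$.

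Assume that $(Q,F,\cW)$ is non-degenerate and that $\bGh$ is proper. The \emph{relative cluster category} $\cC$ is the quotient of $\per\bGh$ by the thick subcategory generated by the simple modules at unfrozen vertices. The \emph{Higgs category} $\cH\subseteq\cC$ consists of the objects $X$ such that $\Ext^p_\cC(X,P_f)=0=\Ext^p_\cC(P_f,X)$ for all $p\geq1$ and all frozen $f$. For every $p\in\Z$, the group $\Ext^p_\cH$ is computed in $\cC$.

Let $\mathcal A$ be the cluster algebra of $(Q,F)$, with frozen variables not inverted. Its initial exchange matrix has entries $b_{sk}=\#\{s\to k\}-\#\{k\to s\}$. We write $(x_t,\widetilde B_t)$ for its seeds, and we omit the index $t$ for the initial seed. Given a mutation $t'=\mu_k(t)$, we put
\[
\kappa^\pm=[\pm\widetilde B_t\eps_k]_+ .
\]
We use the following results of \cite{Wu,FKW} and \cite[Lemma 3.30]{Chen}; see also \cite[Section 3]{CCJ}.
\begin{enumerate}[(H1)]
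\item The category $\cC$ is $\Hom$-finite. The $P_s$ lie in $\cH$, and each object of $\cH$ is the cone of a morphism in $\add\bGh$. For $X,Y\in\cH$, the spaces $\Ext^1_\cH(X,Y)$ and $\Ext^1_\cH(Y,X)$ are functorially dual.
\item The map $\Ext^p_{\bGh}(P_s,P_{s'})\to\Ext^p_\cC(P_s,P_{s'})$ is bijective for $p\leq1$.
\item Each seed $t$ has a rigid object $\bigoplus_sT_{t,s}$ in $\cH$, which is $\bigoplus_sP_s$ for the initial seed. For $a\in\N^r$, the cluster character sends $T_t^a=\bigoplus_sT_{t,s}^{a_s}$ to $x_t^a$. If $t'=\mu_k(t)$, then $T_{t',s}=T_{t,s}$ for $s\neq k$, and there are triangles
\[
T_{t',k}\to T_t^{\kappa^+}\to T_{t,k}\to\Sigma T_{t',k},\qquad T_{t,k}\to T_t^{\kappa^-}\to T_{t',k}\to\Sigma T_{t,k}.
\]
\end{enumerate}
The $T_t^a$ are the \emph{reachable rigid objects}. For the initial seed we write $P^a$.

\subsection{The ice quiver with potential of a word}\label{sec:word}

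Let $\Delta$ be a finite graph without loops and let $\bi=(i_1,\dots,i_r)$ be a word in its vertices. Denote by $s^-$ and $s^+$ the previous and the next position carrying the letter $i_s$, when they exist. The quiver $Q(\bi)$ has vertices $1,\dots,r$ and two kinds of arrows.
\begin{itemize}
\item There is a \emph{horizontal} arrow $s\to s^-$ whenever $s^-$ exists.
\item Let $\eta$ be an edge of $\Delta$. Keep only the letters of $\bi$ that are endpoints of $\eta$, and let $p_1<\dots<p_m$ be the positions where the maximal runs of equal letters in this subword begin. There is an arrow $\eta_k\colon p_k\to p_{k+1}$ for $1\leq k<m$.
\end{itemize}
The frozen vertices are the first occurrences of the letters, and the frozen arrows are the arrows $\eta_1$. The potential is
\[
\cW(\bi)=\sum_\eta\sum_{k=1}^{m-2}h_{\eta,k}\,\eta_{k+1}\eta_k ,
\]
where $h_{\eta,k}$ is the horizontal path from $p_{k+2}$ to $p_k$. For the words considered in \cite{CCJ}, this is the ice quiver with potential of \cite[Section 5.3]{CCJ}. Theorem \ref{thm:proper} will show that it always satisfies the assumptions of Section \ref{sec:ginzburg}. We write $\bG(\bi)$, $\bGh(\bi)$, $\cH(\bi)$ and $\mathcal A(\bi)$ for the associated objects.

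\section{Cones of general morphisms}\label{sec:cones}

We keep the assumptions of Section \ref{sec:ginzburg}.

\subsection{Extensions between cones}

For $u\colon P^a\to P^b$, let $X_u$ denote its cone, in $\per\bGh$ or in $\cC$. Part (3) of the next lemma is a relative form of \cite[Lemma 3.3]{Palu}.

\begin{lemma}\label{lem:cones}
Let $u\colon P^a\to P^b$ and $w\colon P^c\to P^d$, and put $X=X_u$, $Y=X_w$.
\begin{enumerate}[(1)]
\item The map $\Ext^p_{\bGh}(X,Y)\to\Ext^p_\cC(X,Y)$ is bijective for $p\leq0$. These spaces vanish for $p$ below a bound that depends only on $\bGh$.
\item We have $X\in\cH$ if and only if $\Hom(u,P_f)$ is surjective for every frozen $f$. This is an open condition on $u$.
\item If $X,Y\in\cH$, then $\dim\Ext^1_\cH(X,Y)=\dim\Ext^1_{\bGh}(X,Y)+\dim\Ext^1_{\bGh}(Y,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (H2) and the five lemma for the triangle defining $Y$, the map $\Ext^p_{\bGh}(P_s,Y)\to\Ext^p_\cC(P_s,Y)$ is bijective for $p\leq0$. Now apply the five lemma for the triangle defining $X$. The vanishing follows from properness.

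(2) Since $P^a,P^b\in\cH$, the long exact sequences show that all groups in the definition of $\cH$ vanish, except possibly $\Ext^1_\cC(X,P_f)$. This group is the cokernel of $\Hom(u,P_f)$.

(3) Consider the exact sequence
\[
\Hom(P^b,Y)\to\Hom(P^a,Y)\to\Ext^1_\cH(X,Y)\to\Ext^1_\cH(P^b,Y)\to\Ext^1_\cH(P^a,Y).
\]
The cokernel of the first map is $\Ext^1_{\bGh}(X,Y)$, by (1) and because $\Ext^1_{\bGh}(P^b,Y)=0$. By (H1), the kernel of the last map is dual to the cokernel of $\Ext^1_\cH(Y,P^a)\to\Ext^1_\cH(Y,P^b)$. On $\add\bGh$, both $\Ext^1_\cH(Y,-)$ and $\Ext^1_{\bGh}(Y,-)$ are the cokernel of $\Hom(w,-)$. As $\Ext^2_{\bGh}(Y,P^a)=0$, the cokernel in question is $\Ext^1_{\bGh}(Y,X)$.
\end{proof}

For $X,Y\in\cH$ and $m\in\{0,1\}$, put $\chi_m(X,Y)=\sum_{p\leq m}(-1)^p\dim\Ext^p_\cH(X,Y)$. By (H1),
\begin{equation}\label{eq:lambda}
\lambda(X,Y):=\dim\Ext^1_\cH(X,Y)+[X,Y]_\cH=\chi_0(X,Y)-\chi_1(Y,X).
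\end{equation}
The first part of the next lemma is the computation in the proof of \cite[Proposition 4.8]{CCJ}.

\begin{lemma}\label{lem:lambda}
Let $M,N\in\cH$.
\begin{enumerate}[(1)]
\item If $M=T_t^c$ and $N$ is the cone of a morphism $T_t^a\to T_t^b$, then $\lambda(M,N)=\lambda(M,T_t^b)-\lambda(M,T_t^a)$.
\item If $\Sigma^{-1}M\in\cH$, then $\lambda(\Sigma^{-1}M,N)=\lambda(N,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are no first extensions between $M$ and $T_t^a\oplus T_t^b$. Hence the long exact sequences of $\Hom(M,-)$ and $\Hom(-,M)$ stay exact when cut off after degrees $0$ and $1$, respectively. So $\chi_0(M,-)$ and $\chi_1(-,M)$ are additive on the triangle.

(2) Shifting the summation index gives $\chi_0(\Sigma^{-1}M,N)=-\chi_1(M,N)$ and $\chi_1(N,\Sigma^{-1}M)=-\chi_0(N,M)$.
\end{proof}

\subsection{Mutation of general cones}

Let $A,B\in\cC$. A property of isomorphism classes holds for the \emph{general cone} of the pair $(A,B)$ if it holds for $\cone(u)$ for all $u$ in a dense open subset of $\Hom_\cC(A,B)$. Let $\sim$ be the equivalence relation on pairs generated by the following condition: there is an irreducible variety $Z$ with dominant morphisms to $\Hom(A,B)$ and $\Hom(A',B')$ such that the two images of each point of $Z$ have isomorphic cones. By Chevalley's theorem, the general cones of equivalent pairs have the same properties. Taking products, the same is true for properties of two general cones chosen simultaneously.

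Let $(g_t)$ be a family of vectors of $\Z^r$ indexed by the seeds. We call it an \emph{index family} if, for every mutation $t'=\mu_k(t)$, we have $g_{t',k}=-g_{t,k}$ and
\begin{equation}\label{eq:tropical}
g_{t'}=g_t+g_{t,k}(\kappa^+-2\eps_k)\qquad\text{whenever }g_{t,k}\geq0.
\end{equation}
A \emph{coindex family} is defined in the same way with $\kappa^-$ in place of $\kappa^+$. The next proposition is a version of results of \cite{DK,Pla,DF} on indices and general presentations. We give a proof because we need it in $\cC$, with the frozen summands retained.

\begin{proposition}\label{prop:general}
If $(g_t)$ is an index family, then the pairs $(T_t^a,T_t^b)$, for all seeds $t$ and all $a,b\in\N^r$ with $b-a=g_t$, are equivalent. If $(g_t)$ is a coindex family, then the pairs $(T_t^b,T_t^a)$ with $b-a=g_t$ are equivalent.
\end{proposition}

\begin{proof}
First, $(A\oplus C,B\oplus C)\sim(A,B)$ for any objects $A,B,C$. Indeed, let $Z$ be the open set of morphisms $u$ whose component $u_{22}\colon C\to C$ is invertible. The map $u\mapsto u_{11}-u_{12}u_{22}^{-1}u_{21}$ sends $Z$ onto $\Hom(A,B)$ and preserves cones. Thus the class of $(T_t^a,T_t^b)$ depends only on $t$ and $b-a$.

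Let $(g_t)$ be an index family and let $t'=\mu_k(t)$. Exchanging $t$ and $t'$ if necessary, assume that $m=g_{t,k}\geq0$. Write $T_t^{[-g_t]_+}=A$ and $T_t^{[g_t]_+}=B\oplus T_{t,k}^m$, where $A$ and $B$ involve only summands common to both seeds. By (H3) there is a triangle
\[
T_{t',k}^m\xrightarrow{\ x\ }E\xrightarrow{\ y\ }B\oplus T_{t,k}^m\longrightarrow\Sigma T_{t',k}^m,\qquad E=B\oplus T_t^{m\kappa^+}.
\]
To a point $(\gamma,w)$ of $Z=\Aut(E)\times\Hom(A,E)$ we assign
\[
yw\colon A\to B\oplus T_{t,k}^m\qquad\text{and}\qquad\gamma\circ(w,x)\colon A\oplus T_{t',k}^m\to E .
\]
These morphisms have isomorphic cones, by the octahedral axiom for $T_{t',k}^m\to A\oplus T_{t',k}^m\to E$. The first assignment is surjective because $\Ext^1(A,T_{t',k})=0$. Since $\Ext^1(B\oplus T_{t,k}^m,E)=0$, the linear map $\End(E)\to\Hom(T_{t',k}^m,E)$, $\gamma\mapsto\gamma x$, is surjective, so the second assignment is dominant. Hence $(A,B\oplus T_{t,k}^m)\sim(A\oplus T_{t',k}^m,E)$. By \eqref{eq:tropical}, the latter pair is $(T_{t'}^a,T_{t'}^b)$ with $b-a=g_{t'}$.

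For a coindex family, apply the same argument in the opposite category, using the other triangle of (H3).
\end{proof}

\section{Monoidal categorification and general objects}\label{sec:monoidal}

\subsection{Background on quantum affine algebras}

Let $U_q'(\g)$ be any quantum affine algebra, with the conventions of \cite{KKOP1}. Modules are finite-dimensional and integrable, and $\DD$, $\DD^{-1}$ denote the right and the left dual. A simple module is \emph{real} if its tensor square is simple. Let $X,Y$ be simple modules. Property (R1) below is from \cite{KKKO}, and the others are from \cite[Sections 3 and 4]{KKOP1}.
\begin{enumerate}[(R1)]
\item If $X$ or $Y$ is real, then $X\otimes Y$ has a simple head $X\hd Y$, isomorphic to the socle of $Y\otimes X$. If $X$ is real, then $X\hd-$ and $-\hd X$ are injective on isomorphism classes of simple modules.
\item If $L$ and $X$ are real and $L\otimes X$ is simple, then $\Lambda(L,X)=-\Lambda(X,L)$, and
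\[
\Lambda(L,X\hd Y)=\Lambda(L,X)+\Lambda(L,Y),\qquad\Lambda(Y\hd X,L)=\Lambda(Y,L)+\Lambda(X,L).
\]
\item If $X$ is real and $S\not\cong X\hd Y$ is a composition factor of $X\otimes Y$, then $\Lambda(X,S)<\Lambda(X,X\hd Y)$.
\item We have $\Lambda(X,Y)=\Lambda(\DD^{-1}Y,X)$ and
\[
\Lambda(X,Y)=\dd(X,Y)+\sum_{n\geq1}(-1)^{n-1}\bigl(\dd(X,\DD^{-n}Y)-\dd(Y,\DD^{-n}X)\bigr).
\]
\end{enumerate}
Let $X$ be real. Dualizing $X\otimes Y\twoheadrightarrow X\hd Y$ and using (R1) gives the first isomorphism below, and the evaluation morphism gives the second:
\begin{equation}\label{eq:dualhead}
\DD^{-1}(X\hd Y)\cong\DD^{-1}X\hd\DD^{-1}Y,\qquad(\DD^{-1}X)\hd X\cong\mathbf 1 .
\end{equation}

Let $\Delta$ be the simply-laced Dynkin diagram attached to $\g$, and let $i\mapsto i^*$ be the involution induced by the longest element. Let $\bD=(L_i)_{i\in\Delta_0}$ be a complete duality datum \cite{PBW}. Its reflection $\mathscr S_i\bD$ is the complete duality datum obtained by replacing $L_i$ by $\DD L_i$, and $L_j$ by $L_i\hd L_j$ for each $j$ adjacent to $i$. Each $\mathscr S_i$ is a bijection on complete duality data.

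For a word $\bi=(i_1,\dots,i_r)$, put $\bD_1=\bD$ and $\bD_{s+1}=\mathscr S_{i_s}\bD_s$. The \emph{cuspidal module} $C_s$ is the member of $\bD_s$ with index $i_s$. The category $\sC(\bD,\bi)$ is generated by $\mathbf 1,C_1,\dots,C_r$ under tensor products, subquotients and extensions. Its initial cluster consists of the determinantial modules
\begin{equation}\label{eq:det}
\sV_s=\sV_{s^+}\hd C_s ,
\end{equation}
where $\sV_{s^+}=\mathbf 1$ if $s^+$ does not exist.

\begin{theorem}[\cite{PBW,KKOP2,KKOP3}]\label{thm:KKOP}
Let $\sC=\sC(\bD,\bi)$.
\begin{enumerate}[(1)]
\item The ring $K_0(\sC)$ is the polynomial ring in the $[C_s]$. There is an isomorphism $K_0(\sC)\cong\mathcal A(\bi)$ with $[\sV_s]\mapsto x_s$, under which each cluster monomial $x_t^a$ is the class of a real simple module $\sV_t^a=\bigotimes_s\sV_{t,s}^{\otimes a_s}$. The matrix $\Lambda_t=(\Lambda(\sV_{t,s},\sV_{t,s'}))_{s,s'}$ satisfies
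\begin{equation}\label{eq:compatible}
(\widetilde B_t\eps_k)^T\Lambda_t=2\eps_k^T\qquad\text{for all unfrozen }k.
\end{equation}
\item For $1\leq p\leq p'\leq r$, the initial cluster of $\sC(\bD_p,(i_p,\dots,i_{p'}))$ is contained in a cluster of $\sC$.
\item The category $\sC$ and its set of clusters depend only on $\bD$ and on the positive braid represented by $\bi$.
\item If $\bi$ is a reduced expression of the longest element, then $\bD_{r+1}=(\DD L_{i^*})_{i\in\Delta_0}$.
\end{enumerate}
\end{theorem}

Part (2) is a case of the mutation equivalence of the seeds given by admissible chains of $i$-boxes: take a chain that starts at $p'$ and first grows leftwards to $p$. For the behaviour of seeds under braid moves in (3), see also \cite{Bi1}. The modules $\sV_t^a$ are called \emph{reachable}. By (2) with $p=p'$, every $C_s$ is reachable. By (R2), $\Lambda(\sV_t^a,\sV_t^b)=a^T\Lambda_tb$.

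\begin{remark}\label{rem:interval}
Let $(i_s)_{s\in\Z}$ extend $\uw$ by the rule $i_{s+l(w_0)}=i_s^*$. Then $\sC_\g^{[a,b],\bD,\uw}=\sC(\bD_a,(i_a,\dots,i_b))$, where $\bD_a$ is defined by inverse reflections if $a\leq0$. So our setting contains every complete PBW-pair and every finite interval.
\end{remark}

\begin{lemma}\label{lem:inclusion}
Let $\sC\subseteq\sC'$ be two categories as in Theorem \ref{thm:KKOP}. If one cluster of $\sC$ is contained in a cluster of $\sC'$, then so is every cluster of $\sC$.
\end{lemma}

\begin{proof}
Suppose that the cluster of a seed $t$ of $\sC$ lies in that of a seed $\tau$ of $\sC'$. Let $x=x_{t,k}$ be unfrozen in $t$, with exchange binomial $\theta$. Then $\theta/x\in K_0(\sC')$. Frozen variables do not occur in denominators of Laurent expansions \cite[Proposition 11.2]{FZ}, so $x$ is unfrozen in $\tau$. Let $\theta'$ be its exchange binomial there, and put $y=\theta'/x$.

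The element $\theta/x=y\theta/\theta'$ is a Laurent polynomial in the cluster obtained from $\tau$ by mutating $x$. Hence $\theta'$ divides $\theta$ as a Laurent polynomial. The Newton polytopes of $\theta$ and $\theta'$ are therefore parallel segments, that is, the two exchange columns are proportional. Since $\Lambda_t$ is a submatrix of $\Lambda_\tau$, equation \eqref{eq:compatible} shows that they are equal. Thus $\theta=\theta'$, and the inclusion of clusters persists under mutation.
\end{proof}

\subsection{The general object of a simple module}

Fix $\sC=\sC(\bD,\bi)$ and $\cH=\cH(\bi)$. The following lemma is due to Kashiwara--Kim \cite{KK} for quiver Hecke algebras; see also \cite[Section 5]{Cao}. We include the argument, which also fixes the signs.

\begin{lemma}\label{lem:g}
Let $W\in\sC$ be simple. There are an index family $(g_t(W))$ and a coindex family $(g^\circ_t(W))$ such that, for all $a,b\in\N^r$,
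\[
\sV_t^a\hd W\cong\sV_t^b\iff b-a=g_t(W),\qquad W\hd\sV_t^a\cong\sV_t^b\iff b-a=g_t^\circ(W).
\]
Moreover, $\Lambda(\sV_t^c,W)=c^T\Lambda_t\,g_t(W)$ for all $c\in\N^r$.
\end{lemma}

\begin{proof}
Write $[W]=\sum_mn_mx_t^m$ by the Laurent phenomenon. If all entries of $a$ are large, the composition factors of $\sV_t^a\otimes W$ are the $\sV_t^{a+m}$ with $n_m\neq0$. Fix such an $a$. Then $\sV_t^a\hd W\cong\sV_t^b$ for some $b$, and we set $g_t=b-a$. For any $a'\in\N^r$, the module $\sV_t^{a+a'}\otimes W$ has a simple head, so
\[
\sV_t^a\hd(\sV_t^{a'}\hd W)\cong\sV_t^{a+a'}\hd W\cong\sV_t^{a'}\hd(\sV_t^a\hd W)\cong\sV_t^{a'+b}.
\]
By the injectivity in (R1), $\sV_t^{a'}\hd W\cong\sV_t^{b'}$ if and only if $a+b'=a'+b$. This is the first equivalence. By (R2), $\Lambda(\sV_t^c,W)=\Lambda(\sV_t^c,\sV_t^b)-\Lambda(\sV_t^c,\sV_t^a)=c^T\Lambda_tg_t$.

Let $t'=\mu_k(t)$, and put $Y=\sV_{t,k}$, $Y'=\sV_{t',k}$ and $U^\pm=\sV_t^{\kappa^\pm}$. Applying \eqref{eq:compatible} in both seeds gives
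\[
2g_{t,k}=\Lambda(U^+,W)-\Lambda(U^-,W)=-2g_{t',k}.
\]
It also gives $\Lambda(Y,U^-)-\Lambda(Y,U^+)=2$. As $[Y\otimes Y']=[U^+]+[U^-]$, property (R3) yields $Y\hd Y'\cong U^-$. Symmetrically, $Y'\hd Y\cong U^+$.

Suppose that $m=g_{t,k}\geq0$. Write $[-g_t]_+=a$ and $[g_t]_+=b+m\eps_k$, so that $a_k=b_k=0$. Since $U^+$ commutes with $Y$, there are surjections
\[
Y'^{\otimes m}\otimes\sV_t^a\otimes W\twoheadrightarrow Y'^{\otimes m}\otimes Y^{\otimes m}\otimes\sV_t^b\twoheadrightarrow(U^+)^{\otimes m}\otimes\sV_t^b .
\]
Hence $g_{t'}=b+m\kappa^+-a-m\eps_k$, which is \eqref{eq:tropical}. The statements on $g_t^\circ$ follow by reversing all tensor products and using $Y\hd Y'\cong U^-$.
\end{proof}

A \emph{presentation} of a simple module $W\in\sC$ is a pair $(T_t^a,T_t^b)$ such that $\sV_t^a\hd W\cong\sV_t^b$. By Lemma \ref{lem:g} and Proposition \ref{prop:general}, all presentations of $W$ are equivalent. A property holds for a \emph{general object} of $W$ if it holds for the general cone of one, hence of every, presentation. If $W=\sV_t^c$ is reachable, then $(0,T_t^c)$ is a presentation, so the general object of $W$ is the reachable rigid object $T_t^c$.

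\begin{proposition}\label{prop:inH}
A general object of any simple module $W\in\sC$ lies in $\cH$.
\end{proposition}

\begin{proof}
We work in the initial seed. Let $\rho=(1,\dots,1)$ and $\ell(m)=\rho^T\Lambda m$. Order $\Z^r$ first by the value of $\ell$ and then lexicographically. By (R3) for $\sV^{n\rho}\otimes W$ with $n$ large, $g(W)$ is the only exponent of the Laurent polynomial $[W]$ at which $\ell$ is maximal. So it is the leading exponent of $[W]$.

By \eqref{eq:det}, $g(C_s)=\eps_s-\eps_{s^+}$, with $\eps_{s^+}=0$ if $s^+$ does not exist. These vectors are linearly independent, so distinct monomials in the $[C_s]$ have distinct leading exponents. As $[W]$ is a polynomial in the $[C_s]$, we get $g(W)=\sum_sc_s\,g(C_s)$ with $c_s\in\N$.

Each $C_s$ is reachable, so some morphism $u_s\colon P^{\eps_{s^+}}\to P_s$ has its cone in $\cH$. Then $\bigoplus_su_s^{\oplus c_s}$ is a morphism $P^a\to P^b$ with $b-a=g(W)$ and with cone in $\cH$. We conclude by the openness in Lemma \ref{lem:cones}(2).
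\end{proof}

\section{Properness of the relative Ginzburg algebra of a word}\label{sec:proper}

In this section, $\Delta$ is any finite graph without loops. In a word $\bj\bi$, the positions of $\bi$ keep the numbers $1,\dots,r$, and those of $\bj$ get non-positive numbers. We put $e=e_1+\dots+e_r$.

\subsection{Adding one letter}

Let $\bi'=(i,i_1,\dots,i_r)$. Primes refer to $\bi'$, and unprimed symbols refer to $\bi$. Let $E$ be the set of edges of $\Delta$ that join $i$ to a letter occurring in $\bi$. For $\eta\in E$, let $f_\eta$ be the first position of that letter. The new vertex $0$ is frozen, and $Q'$ has a frozen arrow $\beta_\eta\colon0\to f_\eta$ for each $\eta\in E$.

If $i$ does not occur in $\bi$, there is no other change, and $\cW'=\cW$. In this case
\begin{equation}\label{eq:newletter}
e\bG'e=\bG,\qquad e_0\bG'=\C e_0,\qquad e\bG'e_0=\bigoplus_{\eta\in E}\bG e_{f_\eta}\beta_\eta ,
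\end{equation}
and we let $\iota\colon\bG\to e\bG'e$ be the identity.

Otherwise, let $v$ be the first position of $i$ in $\bi$. It becomes unfrozen, and there is a new horizontal arrow $\alpha\colon v\to0$. For $\eta\in E$, let $\gamma_\eta$ be the frozen arrow of $Q$ attached to $\eta$. Split $E=E^+\sqcup E^-$ as follows.
\begin{itemize}
\item $\eta\in E^+$ if $v<f_\eta$. The new letter prolongs the first run. The arrow $\gamma_\eta\colon v\to f_\eta$ is absent from $Q'$.
\item $\eta\in E^-$ if $f_\eta<v$. The new letter forms a run by itself. The arrow $\gamma_\eta\colon f_\eta\to v$ is an unfrozen arrow of $Q'$.
\end{itemize}
All other arrows are unchanged. Define a morphism of graded algebras $\iota\colon\bG\to e\bG'e$ by $\iota(\gamma_\eta)=\beta_\eta\alpha$ for $\eta\in E^+$, and by sending the vertices and all other arrows of $\widetilde Q$ to themselves. The definition of the potential gives, up to rotation of cycles,
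\begin{equation}\label{eq:potential}
\cW'=\iota(\cW)+\sum_{\eta\in E^-}\alpha\gamma_\eta\beta_\eta .
\end{equation}
Hence $\partial_\delta\cW'=\iota(\partial_\delta\cW)$ for every unfrozen arrow $\delta$ of $Q$. Also, an unfrozen vertex of $Q$ meets the same arrows in $Q$ and in $Q'$. So $\iota$ is a morphism of dg algebras.

\begin{proposition}\label{prop:corner}
The morphism $\iota\colon\bG\to e\bG'e$ is a quasi-isomorphism. Consequently, for every word $\bj$, there is a quasi-isomorphism $\bG(\bi)\to e\bG(\bj\bi)e$ fixing $e_1,\dots,e_r$.
\end{proposition}

\begin{proof}
We may assume that $i$ occurs in $\bi$. Since $0$ and the $\beta_\eta$ are frozen, $\widetilde Q'$ has no loop at $0$, the only arrow ending at $0$ is $\alpha$, and the arrows starting at $0$ are $\alpha^*$ and the $\beta_\eta$. Therefore $e\bG'e$ is the path algebra on the arrows of $\widetilde Q'$ that avoid $0$ together with the paths $\alpha^*\alpha$ and $\beta_\eta\alpha$ ($\eta\in E$). These free generators are the images under $\iota$ of the arrows of $\widetilde Q$, and in addition
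\[
\gamma_\eta^*,\quad\beta_\eta\alpha\quad(\eta\in E^-),\qquad z_v,\quad\alpha^*\alpha .
\]
By \eqref{eq:potential} and the definition of the differential,
\begin{equation}\label{eq:cancel}
d\gamma_\eta^*=\beta_\eta\alpha+\iota(\partial_{\gamma_\eta}\cW),\qquad dz_v\in-\alpha^*\alpha+\sum_{\eta\in E^-}\gamma_\eta\gamma_\eta^*+\iota(\bG).
\end{equation}
So a triangular change of generators replaces $\beta_\eta\alpha$ by $d\gamma_\eta^*$ for $\eta\in E^-$, and $\alpha^*\alpha$ by $dz_v$.

Let $R=\bigoplus_{s=1}^r\C e_s$, and let $U$ be the span of $z_v$, $dz_v$ and the $\gamma_\eta^*$, $d\gamma_\eta^*$ for $\eta\in E^-$. It is a contractible complex of $R$-bimodules. As a complex,
\[
e\bG'e\cong\bigoplus_{n\geq0}\bG\otimes_R(U\otimes_R\bG)^{\otimes_Rn},
\]
and $\iota$ is the inclusion of the summand $n=0$. All other summands are contractible. The second assertion follows by induction on the length of $\bj$.
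\end{proof}

\subsection{Properness and rigidity}

\begin{theorem}\label{thm:proper}
For every word $\bi$, the dg algebra $\bG(\bi)$ is proper and $\bG(\bi)\to\bGh(\bi)$ is a quasi-isomorphism. The ice quiver with potential of $\bi$ is rigid and non-degenerate.
\end{theorem}

\begin{proof}
\emph{Properness.} We use induction on the length, starting from the empty word. Suppose that $\bG$ is proper. Then so is $e\bG'e$, by Proposition \ref{prop:corner}. If $i$ does not occur in $\bi$, we conclude by \eqref{eq:newletter}. Otherwise, sorting paths by their first or last arrow gives
\begin{equation}\label{eq:rowcolumn}
e\bG'e_0=e\bG'e_v\,\alpha^*\oplus\bigoplus_{\eta\in E}e\bG'e_{f_\eta}\,\beta_\eta,\qquad e_0\bG'=\C e_0\oplus\alpha\,e_v\bG' .
\end{equation}
In the first decomposition, the sum over $\eta$ is a subcomplex. It contains $d\alpha^*$, which has degree $0$, so the quotient is a shift of $e\bG'e_v$. Hence $e\bG'e_0$ has finite-dimensional total cohomology, and then so has $e\bG'$. The second decomposition is one of complexes, so the same holds for $e_0\bG'$.

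\emph{Completion.} Give $s\to s^-$ the weight $s-s^-$, and give $\eta_k$ the weight $r-(p_{k+1}-p_k)$. These weights lie between $1$ and $r-1$, and each term of $\cW(\bi)$ has weight $2r$. Give $\delta^*$ the weight $2r$ minus that of $\delta$, and give each loop $z_s$ the weight $2r$. All weights are positive and $d$ preserves them. So $\bG(\bi)$ is the direct sum of its finite-dimensional weight subcomplexes, and $\bGh(\bi)$ is their product. By properness, only finitely many of them have nonzero cohomology. Hence the sum and the product have the same cohomology.

\emph{Rigidity.} Let $J=H^0(\bG)$. We show by induction that every cycle of positive length vanishes in $J/[J,J]$. Rotate a cycle of $Q'$ so that it does not start at $0$. Each passage through $0$ is then a subpath $\beta_\eta\alpha$. In $J'$ this subpath equals $\iota(\gamma_\eta)$ if $\eta\in E^+$, and it equals $-\iota(\partial_{\gamma_\eta}\cW)$ if $\eta\in E^-$, by \eqref{eq:cancel}. So the cycle equals in $J'$ the image of a combination of cycles of positive length in $Q$, and it lies in $[J',J']$ by induction.

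Finally, $Q(\bi)$ has no loops or $2$-cycles, and each term of $\cW(\bi)$ contains an unfrozen arrow. The ice quiver with potential is thus reduced and rigid, hence non-degenerate by \cite[Proposition 4.10]{Pre}.
\end{proof}

\subsection{Comparison of Higgs categories}

Let now $\bi'=\bj\bi$ for any word $\bj$. The morphism of Proposition \ref{prop:corner} extends to the completions, and it remains a quasi-isomorphism by Theorem \ref{thm:proper}. It induces a fully faithful triangle functor $\per\bGh\to\per\bGh'$ sending $P_s$ to $P_s'$. We write $u'$ for the image of a morphism $u$.

\begin{corollary}\label{cor:comparison}
If $X_u,X_w\in\cH$, then $X_{u'},X_{w'}\in\cH'$, and
\[
\dim\Ext^p_\cH(X_u,X_w)=\dim\Ext^p_{\cH'}(X_{u'},X_{w'})\qquad\text{for all }p\leq1 .
\]
\end{corollary}

\begin{proof}
We may assume that $\bj$ is one letter. The frozen vertices of $Q'$ other than $0$ are frozen in $Q$. By \eqref{eq:newletter} and \eqref{eq:rowcolumn}, the restriction of $\Hom(-,P_0')$ to $\add(e\bGh')$ is either zero or isomorphic to that of $\Hom(-,P_v')$, and $v$ is frozen in $Q$. So the first assertion follows from Lemma \ref{lem:cones}(2). The second follows from full faithfulness and Lemma \ref{lem:cones}(1) and (3).
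\end{proof}

\section{Additive categorification of the monoidal invariants}\label{sec:main}

We return to an arbitrary quantum affine algebra, a complete duality datum $\bD=(L_i)$ and a word $\bi$, with $\sC=\sC(\bD,\bi)$ and $\cH=\cH(\bi)$. Choose a reduced expression $\uw$ of the longest element, and put
\[
\bD'=(\DD^{-1}L_{i^*})_{i\in\Delta_0},\qquad\sC'=\sC(\bD',\uw\bi),\qquad\cH'=\cH(\uw\bi).
\]
Positions are numbered as in Section \ref{sec:proper}, and vectors of $\Z^r$ are extended by zero.

\subsection{Monoidal duality as inverse suspension}

\begin{theorem}\label{thm:dual}
Let $W\in\sC$ be simple, with a presentation $(P^a,P^b)$. Then $W$ and $\DD^{-1}W$ belong to $\sC'$, where they have the presentations
\[
(P'^a,P'^b)\qquad\text{and}\qquad(\Sigma^{-1}P'^a,\Sigma^{-1}P'^b),
\]
respectively. If $W$ is reachable in $\sC$, then both modules are reachable in $\sC'$.
\end{theorem}

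\begin{proof}
By Theorem \ref{thm:KKOP}(4), the reflections along $\uw$ take $\bD'$ to $\bD$. Hence $\sC\subseteq\sC'$, and $\sV_s'=\sV_s$ for $1\leq s\leq r$. The statements on $W$ follow from $\sV^a\hd W\cong\sV^b$ and Lemma \ref{lem:inclusion}.

Let $\bi^*=(i_1^*,\dots,i_r^*)$. By \eqref{eq:dualhead}, the category $\sC(\bD',\bi^*)$ has cuspidal modules $\DD^{-1}C_s$ and initial cluster $(\DD^{-1}\sV_s)_s$. So it equals $\DD^{-1}\sC$. Since $Q(\bi^*)=Q(\bi)$ and $\DD^{-1}$ induces an isomorphism of Grothendieck rings, its clusters are the duals of those of $\sC$. The words $\uw\bi$ and $\bi^*\uw$ represent the same positive braid. By Theorem \ref{thm:KKOP}(2) and (3), we obtain $\DD^{-1}\sC\subseteq\sC'$, and there are a seed $\tau$ of $\sC'$ and indices $\sigma(s)$ with
\[
\DD^{-1}\sV_s\cong\sV'_{\tau,\sigma(s)}\qquad(1\leq s\leq r).
\]
By Lemma \ref{lem:inclusion}, $\DD^{-1}W$ is reachable in $\sC'$ if $W$ is reachable in $\sC$.

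Consider the coindex family of $\DD^{-1}\sV_s$ in $\sC'$. Its value at $\tau$ is $\eps_{\sigma(s)}$. Its value at the initial seed is $-\eps_s$, because $(\DD^{-1}\sV_s)\hd\sV_s\cong\mathbf 1$. Proposition \ref{prop:general} gives $(T'_{\tau,\sigma(s)},0)\sim(0,P_s')$. Comparing cones, we find
\begin{equation}\label{eq:shift}
T'_{\tau,\sigma(s)}\cong\Sigma^{-1}P_s' .
\end{equation}
By \eqref{eq:dualhead}, we have $\DD^{-1}\sV^a\hd\DD^{-1}W\cong\DD^{-1}\sV^b$. Here $\DD^{-1}\sV^a$ and $\DD^{-1}\sV^b$ are cluster monomials of $\tau$. By \eqref{eq:shift}, the resulting presentation of $\DD^{-1}W$ is $(\Sigma^{-1}P'^a,\Sigma^{-1}P'^b)$.
\end{proof}

\subsection{The main theorem}

For simple modules $V,W\in\sC$ and $n\geq0$, let $\mathrm E_n(V,W;\sC)$ be the assertion that
\[
\dd(V,\DD^{-n}W)=\dim\Ext^{1-n}_\cH(M,N)
\]
for general objects $M$ of $V$ and $N$ of $W$, chosen simultaneously. Here the pair $(\bD,\bi)$ is regarded as part of the data of $\sC$.

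\begin{lemma}\label{lem:reduction}
For all simple $V,W\in\sC$ and $n\geq1$, the assertions $\mathrm E_n(V,W;\sC)$ and $\mathrm E_{n-1}(V,\DD^{-1}W;\sC')$ are equivalent.
\end{lemma}

\begin{proof}
The two left-hand sides agree. Take presentations of $V$ and $W$ in the initial seed, and let $u,w$ be general morphisms for them. By Theorem \ref{thm:dual}, $X_{u'}$ and $\Sigma^{-1}X_{w'}$ are general objects of $V$ and $\DD^{-1}W$ for $\sC'$. By Proposition \ref{prop:inH} and Corollary \ref{cor:comparison},
\[
\dim\Ext^{1-n}_\cH(X_u,X_w)=\dim\Ext^{1-n}_{\cH'}(X_{u'},X_{w'})=\dim\Ext^{2-n}_{\cH'}(X_{u'},\Sigma^{-1}X_{w'}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $V,W\in\sC$ be simple modules, at least one of them reachable. For general objects $M$ of $V$ and $N$ of $W$, we have
\[
\dd(V,\DD^{-n}W)=\dim\Ext^{1-n}_\cH(M,N)\qquad\text{for all }n\geq0,
\]
and
\[
\Lambda(V,W)=\dim\Ext^1_\cH(M,N)+[M,N]_\cH .
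\]
\end{theorem}

\begin{proof}
Each step is proved for all pairs $(\bD,\bi)$ at once.

\emph{Step 1: both modules are reachable.} By Theorem \ref{thm:proper}, we may apply \cite[Theorem 4.6 and Proposition 4.8]{CCJ}. They state that the bracket \eqref{eq:bracket} defines compatible pairs of type $2I$ for $\mathcal A(\bi)$, and that the resulting $F$-invariant of $[V]$ and $[W]$ is $2\dim\Ext^1_\cH(M,N)$. By \cite[Corollary 5.17]{Cao}, the $F$-invariant for the compatible pairs $(\widetilde B_t,\Lambda_t)$ is $2\dd(V,W)$. These pairs also have type $2I$, by \eqref{eq:compatible}. The $F$-invariant depends only on the exchange matrices and on the type, so $\mathrm E_0(V,W;\sC)$ holds. (If all vertices are frozen, both sides are zero.)

By Theorem \ref{thm:dual}, the modules $V$ and $\DD^{-1}W$ are reachable in $\sC'$. Lemma \ref{lem:reduction} and induction on $n$ give $\mathrm E_n(V,W;\sC)$ for all $n$, and likewise $\mathrm E_n(W,V;\sC)$. Substituting into (R4), we obtain $\Lambda(V,W)=\lambda(M,N)$.

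\emph{Step 2: the $\Lambda$-invariant when one module is reachable.} Let $V=\sV_t^c$, so that $M=T_t^c$, and let $W$ be any simple module. Choose a presentation $(T_t^a,T_t^b)$ of $W$ in the same seed. Lemma \ref{lem:lambda}(1), Step 1 and Lemma \ref{lem:g} give
\begin{equation}\label{eq:left}
\lambda(M,N)=\lambda(M,T_t^b)-\lambda(M,T_t^a)=c^T\Lambda_t(b-a)=\Lambda(V,W).
\end{equation}
For the opposite order, write $M=X_u$ and $N=X_w$ with $u,w$ general for presentations in the initial seed. By Theorem \ref{thm:dual}, $\DD^{-1}V$ is reachable in $\sC'$ and its object is $\Sigma^{-1}X_{u'}\in\cH'$. We use in turn (R4), equation \eqref{eq:left} for $\sC'$, Lemma \ref{lem:lambda}(2) and Corollary \ref{cor:comparison}:
\begin{equation}\label{eq:right}
\Lambda(W,V)=\Lambda(\DD^{-1}V,W)=\lambda(\Sigma^{-1}X_{u'},X_{w'})=\lambda(X_{w'},X_{u'})=\lambda(N,M).
\end{equation}
This proves the formula for $\Lambda$, whichever module is reachable.

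\emph{Step 3: the individual terms.} Add \eqref{eq:left} and \eqref{eq:right}. The bracket is skew-symmetric and $\dim\Ext^1_\cH$ is symmetric, so $\mathrm E_0$ holds for every pair containing a reachable module. By Theorem \ref{thm:dual}, this condition passes from $(V,W)$ in $\sC$ to $(V,\DD^{-1}W)$ in $\sC'$. Lemma \ref{lem:reduction} and induction then give $\mathrm E_n$ for all $n$.

By Lemma \ref{lem:cones}(1), $\Ext^{1-n}_\cH$ vanishes identically for large $n$. Hence only finitely many of the identities impose a condition on $(M,N)$, and a single dense open set serves for all of them.
\end{proof}

By Remark \ref{rem:interval}, Theorem \ref{thm:main} contains \cite[Theorem 9.2]{CCJ} with no hypothesis on $\g$ or on the PBW-pair. Applied to the initial cluster, it determines the cohomology of the Ginzburg algebra.

\begin{corollary}\label{cor:cohomology}
For $1\leq s,s'\leq r$ and $n\geq1$, we have
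\[
\dim e_{s'}H^{1-n}(\bG(\bi))\,e_s=\dd(\sV_s,\DD^{-n}\sV_{s'}).
\]
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:proper} with (H2).
\end{proof}

\begin{example}
Let $\g$ be of type $\mathsf A_1^{(1)}$ and $\bi=(1,1)$. The quiver is $\alpha\colon2\to1$ with $1$ frozen, and $\sV_1$ is a three-dimensional Kirillov--Reshetikhin module. By Proposition \ref{prop:corner} and \eqref{eq:rowcolumn}, the cohomology of $\bG(\bi)$ has the basis $e_1,e_2,\alpha$ in degree $0$ and $\alpha^*,\alpha\alpha^*$ in degree $-1$. Corollary \ref{cor:cohomology} gives $\dd(\sV_1,\DD^{-n}\sV_1)=1$ for $n=1,2$, and $0$ for $n\geq3$. This agrees with the classical irreducibility criterion in terms of $q$-strings.
\end{example}

\begin{remark}\label{rem:open}
Lemma \ref{lem:reduction} needs no reachability. So, for a given $\g$, the identities \eqref{eq:Lambda} and \eqref{eq:termwise} hold for all pairs of simple modules as soon as $\dd(V,W)=\dim\Ext^1_\cH(M,N)$ holds for all such pairs and all $(\bD,\bi)$. We do not prove this last equality when neither module is reachable.
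\end{remark}

\end{document}
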